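\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\centra}{\mathscr{Z}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[A short proof of the Caprace--Monod trichotomy]{A short proof of the Caprace--Monod trichotomy\\ for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Monod proved that a compactly generated locally compact group has either an infinite discrete quotient, or a cocompact connected soluble normal subgroup, or a cocompact normal subgroup with no non-trivial discrete quotient and with a finite positive number of non-compact simple quotients. We give a short proof of this trichotomy. Its totally disconnected part is deduced from van~Dantzig's theorem by two elementary lemmas, each of which checks on generators that a certain subgroup is normal.
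\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The trichotomy}
A non-trivial finite group has a simple quotient, and only finitely many of them. Connected locally compact groups behave in a comparable way up to compact and soluble pieces, thanks to the solution of Hilbert's fifth problem. Finitely generated discrete groups do not: the free group of rank two has uncountably many infinite simple quotients. The main theorem of~\cite{CM} says that, for compactly generated groups, discrete quotients are the only source of trouble.

\begin{ithm}[{Caprace--Monod~\cite[Theorem~A]{CM}}]\label{thm:main}
Every compactly generated locally compact group $G$ satisfies one, and only one, of the following conditions.
\begin{enumerate}[(i)]
\item Some discrete quotient of $G$ is infinite.
\item Some cocompact normal subgroup of $G$ is connected and soluble.
\item Some cocompact normal subgroup of $G$ has no non-trivial discrete quotient, and the number $n$ of its non-compact simple quotients satisfies $0<n<\infty$.
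\end{enumerate}
In cases (ii) and (iii), the subgroup can be chosen characteristic.
\end{ithm}

Here groups are Hausdorff and cocompact subgroups are closed. Quotients are taken by closed normal subgroups and are counted by their kernels. A group is \textbf{simple} if it has exactly two closed normal subgroups.

The purpose of this note is to give a short and complete proof of Theorem~\ref{thm:main}, using no result of~\cite{CM}.

\subsection*{Discrete quotients and simple quotients}
Apart from classical facts on connected groups, the proof has two steps. The first produces the subgroup in~(iii). Write $\Res(G)$ for the \textbf{discrete residual} of $G$, that is, the intersection of its open normal subgroups.

\begin{ithm}[{\cite[Theorem~F]{CM}}]\label{thm:res}
If a compactly generated locally compact group $G$ has no infinite discrete quotient, then $\Res(G)$ is cocompact and has no non-trivial discrete quotient.
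\end{ithm}

The second step counts simple quotients. It is a quantitative form of~\cite[Proposition~5.4]{CM}.

\begin{ithm}\label{thm:count}
Let $G\neq 1$ be a compactly generated totally disconnected locally compact group with no non-trivial discrete quotient. Then the simple quotients of $G$ are non-compact, and their number $n$ satisfies $0<n<\infty$.

More precisely, suppose that $G$ is generated by a compact open subgroup $U$ and a finite set $F=F\inv$. If $V$ is an open normal subgroup of $U$ with $fVf\inv\leq U$ for all $f\in F$, then $2^n\leq [U:V]$.
\end{ithm}

Both theorems come from the same two statements, Lemmas~\ref{lem:trace} and~\ref{lem:comm}, applied in the same order.

\subsection*{Earlier work}
The proof in~\cite{CM} starts from a result on filtering families of normal subgroups, obtained from the action on a Schreier graph, and derives from it a description of residually discrete groups. Theorem~\ref{thm:res} is then proved with Platonov's locally finite radical and U\v{s}akov's theorem on groups with relatively compact conjugacy classes. The finiteness of $n$ requires in addition a study of quasi-simple groups and their quasi-centres, U\v{s}akov's theorem once more, and a virtual splitting of the group over its identity component. (The corrigendum~\cite{CMcorr} leaves Theorem~\ref{thm:main} unchanged.)

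The opening steps of that proof have since been reworked. Reid and Wesolek~\cite[\S\,3]{RW} obtained general chain conditions from the degree of a Cayley--Abels graph and the dimension of a Lie group. Caprace, Kropholler, Reid and Wesolek~\cite{CKRW} recovered the description of residually discrete groups from a purely algebraic theorem on commensurated subgroups. We do not know of an earlier simplification of the remaining steps.

Our two lemmas have clear ancestors. The finite group used in Lemma~\ref{lem:trace} is a form of the local action of Burger and Mozes~\cite{BM}, and the lemma is a graph-free relative version of the mechanism behind~\cite[Proposition~2.5]{CM} and~\cite[\S\,3.1]{RW}. Lemma~\ref{lem:comm} is a relative version of an argument of Barnea, Ershov and Weigel~\cite[proof of Theorem~4.8]{BEW}, which is recalled in~\cite[Proposition~4.3]{CM}. Our use of Zorn's lemma is that of Grigorchuk and Willis, see~\cite[Proposition~5.2]{CM}. Measuring a chain of normal subgroups by a local invariant and by a dimension is an idea found in~\cite{RW}.

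What we add is the observation that these two lemmas do all the totally disconnected work. Lemma~\ref{lem:comm} replaces the locally finite radical and U\v{s}akov's theorem in the proof of Theorem~\ref{thm:res}. Counting along a single chain of kernels replaces the quasi-simple groups, the quasi-centres and the splitting.

\section{Basic tools}

\subsection*{Classical facts}
We denote by $G^\circ$ the identity component of $G$ and by $\centra_G(K)$ the centraliser of $K$. Normal subgroups are not assumed closed unless we say so. The following facts will be quoted.

\begin{enumerate}[(F1)]
\item In a totally disconnected locally compact group, the compact open subgroups form a basis of identity neighbourhoods (van~Dantzig, see~\cite[7.7]{HR}). Hence the quotients of such a group are totally disconnected, and its compact quotients are profinite.

\item Compact generation passes to cocompact subgroups of locally compact groups~\cite{MS}.

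\item A locally compact group with a dense cyclic subgroup is compact or isomorphic to $\ZZ$ (Weil, see~\cite[9.1]{HR}).

\item A connected locally compact group $H$ has a largest compact normal subgroup $K$, and $H/K$ is a Lie group (Gleason--Yamabe, see~\cite[4.6]{MZ} and~\cite{Iwasawa}). Moreover $H=K\centra_H(K)$ \cite[Theorem~2]{Iwasawa}.

\item The quotient of a connected Lie group by its soluble radical is semi-simple. A connected semi-simple Lie group is, modulo its centre, a finite direct product of simple groups, and it is compact if these are compact (Weyl). See~\cite{Knapp}.

\item Soluble-by-compact locally compact groups are amenable, and amenability passes to closed subgroups and to quotients. An amenable connected semi-simple Lie group is compact. See~\cite{Paterson}.
\end{enumerate}

Only (F1) and (F2) concern the totally disconnected case in an essential way. Recall also that a totally disconnected normal subgroup of a connected group is central, because conjugacy classes are connected.

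The next observation is standard.

\begin{lem}\label{lem:prime}
Let $G/N$ be a non-compact simple quotient of a locally compact group $G$. If $A$ and $B$ are normal subgroups of $G$ not contained in $N$, then $[A,B]\not\leq N$.

Consequently, if $A\not\leq N$ and if $N_1,\dots,N_k$ are kernels of simple quotients of $G$, all different from $N$, then $A\cap N_1\cap\dots\cap N_k\not\leq N$.
\end{lem}

\begin{proof}
The images of $A$ and $B$ in $G/N$ are dense. If they commute, then $G/N$ is Abelian, so any non-trivial element generates a dense subgroup. This contradicts~(F3), as $\ZZ$ is not simple. The second assertion follows by induction, since $[A,B]\leq A\cap B$ and since $N_j\not\leq N$ by maximality of $N_j$.
\end{proof}

\subsection*{Two sources of normal subgroups}
In this subsection, $G$ is a compactly generated totally disconnected locally compact group and $U$ is any compact open subgroup.

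A compact generating set meets only finitely many cosets of $U$. Therefore $G$ is generated by $U$ and a finite set $F=F\inv$. Since $U$ is profinite, it has an open normal subgroup $V$ such that $fVf\inv\leq U$ for all $f\in F$. Fix such $F$ and $V$. We define the \textbf{trace} of a normal subgroup $M$ of $G$ to be the subgroup
$$t(M)=(M\cap U)V/V$$
of the finite group $U/V$.

\begin{lem}\label{lem:trace}
Let $N\leq M$ be normal subgroups of $G$ with $t(N)=t(M)$. Then $N(M\cap U)$ is normal in $G$.
\end{lem}

\begin{proof}
The subgroup $L=N(M\cap U)$ is normalised by $U$. The hypothesis gives $M\cap U=(N\cap U)(M\cap V)$, so that $L=N(M\cap V)$. Hence $fLf\inv\leq N(M\cap U)=L$ for all $f\in F=F\inv$.
\end{proof}

\begin{lem}\label{lem:comm}
Let $M$ and $N$ be normal subgroups of $G$ with $G=MNU$ and $M\cap U\leq N$. Then $NU$ contains an open normal subgroup of $G$.
\end{lem}

\begin{proof}
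Writing each element of $F$ as a product in $MNU$, we see that $G$ is generated by $N$, $U$ and a finite subset $E=E\inv$ of $M$. Let $W$ be an open normal subgroup of $U$ with $eWe\inv\leq U$ for all $e\in E$. For $e\in E$ and $w\in W$ we have
$$ewe\inv w\inv\in M\cap U\leq N.$$
Thus the open subgroup $NW$ is normalised by $E$, as well as by $N$ and by $U$.
\end{proof}

\section{Discrete quotients}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Set $R=\Res(G)$. Every open subgroup of $G$, and hence also every open subgroup of $R$, contains $G^\circ$. We may therefore pass to $G/G^\circ$ and assume $G$ totally disconnected.

\smallskip
Choose $U$, $F$ and $V$ as above. If a coset of $V$ in $U$ misses $R$, then by compactness it misses some open normal subgroup of $G$. As there are finitely many such cosets, some open normal subgroup $M$ satisfies $t(M)=t(R)$. By Lemma~\ref{lem:trace}, the open subgroup $R(M\cap U)$ is normal in $G$. It thus has finite index, and so $R$ is cocompact.

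\smallskip
Now let $Q$ be an open normal subgroup of $R$. Shrinking $U$, we may assume $R\cap U\leq Q$. The open subgroup $RU$ has finite index in $G$, so it is compactly generated. Let $N\leq Q$ be the subgroup generated by the $R$-conjugates of $R\cap U$; it is normal in $RU$. Lemma~\ref{lem:comm}, applied to the group $RU$ with $M=R$, provides an open normal subgroup of $RU$ inside $NU$. This subgroup has finitely many $G$-conjugates. Their intersection is open and normal in $G$, and hence contains $R$. We conclude that $R\leq NU$, whence $R=N(R\cap U)=N\leq Q$.
\end{proof}

\section{Simple quotients}

\subsection*{Totally disconnected groups}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $U$, $F$ and $V$ be as in the statement. By~(F1), \emph{every compact quotient of $G$ is trivial}. In particular, $G$ and its simple quotients are non-compact.

\smallskip
Consider the normal subgroups $N$ with $NU\neq G$, or equivalently with $F\not\se NU$. The trivial subgroup is one of them. Since $F$ is finite, Zorn's lemma yields a maximal one, say $N$. It is closed because $\overline{N}U=NU$. A strictly larger closed normal subgroup $N'$ satisfies $N'U=G$, so $G/N'$ is compact and hence trivial. Thus $G/N$ is simple.

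\smallskip
Next, let $N_1,\dots,N_k$ be distinct kernels of simple quotients. Set $M_0=G$ and $M_i=M_{i-1}\cap N_i$. To obtain $2^k\leq [U:V]$, it suffices to show that all inclusions in the chain
$$t(M_0)\geq t(M_1)\geq\dots\geq t(M_k)$$
are strict. Suppose instead that $t(M_{i-1})=t(M_i)$, and write $M=M_{i-1}$ and $N=N_i$.

By Lemma~\ref{lem:trace}, the subgroup $(M\cap N)(M\cap U)$ is normal in $G$. Its image in the non-compact simple group $G/N$ is compact, hence trivial. Thus $M\cap U\leq N$. By Lemma~\ref{lem:prime} we have $M\not\leq N$, so $MN$ is dense and $G=MNU$. Now Lemma~\ref{lem:comm} shows that $NU$ contains an open normal subgroup, which can only be $G$. Hence $G/N$ is compact, a contradiction.
\end{proof}

\subsection*{The identity component}
The quotients in which the identity component survives are counted along the same kind of chain, with the dimension in place of the trace.

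\begin{prop}\label{prop:dim}
A locally compact group $G$ has only finitely many non-compact simple quotients $G/N$ with $G^\circ\not\leq N$.
\end{prop}

\begin{proof}
Let $N_1,\dots,N_k$ be distinct such kernels. The largest compact normal subgroup $K$ of $G^\circ$ is normal in $G$, so it lies in each $N_i$. Set $M_0=G^\circ$ and $M_i=M_{i-1}\cap N_i$. Each $M_i/K$ is a closed subgroup of the Lie group $G^\circ/K$.

If $M_{i-1}/K$ and $M_i/K$ had the same dimension, then $M_{i-1}/M_i$ would be a discrete normal subgroup of the connected group $G^\circ/M_i$, hence central. This would give $[G^\circ,M_{i-1}]\leq N_i$, contrary to Lemma~\ref{lem:prime}. Therefore $k\leq\dim(G^\circ/K)$.
\end{proof}

The following is classical; we include the argument.

\begin{prop}\label{prop:conn}
A connected locally compact group $H$ without non-compact simple quotient has a cocompact characteristic subgroup which is connected and soluble.
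\end{prop}

\begin{proof}
Let $K$ be as in~(F4) and let $P$ be the pre-image in $H$ of the soluble radical of $H/K$. By~(F5) and the hypothesis, $H/P$ is compact.

Set $Z=\centra_P(K)$, so that $P=KZ$ by~(F4). As $K$ is compact, the surjection $Z\to P/K$ is a closed map, and it identifies $Z/(Z\cap K)$ with the connected soluble group $P/K$. Since $Z\cap K$ is central in $Z$, the group $Z$ is soluble. The quotient of $Z$ by the closed subgroup $Z^\circ(Z\cap K)$ is both connected and totally disconnected, hence trivial. Thus $P=KZ^\circ$, and the characteristic subgroup $Z^\circ$ is cocompact in $H$.
\end{proof}

\subsection*{Upper structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{At least one condition holds.} Assume that (i) fails and consider the characteristic subgroup $R=\Res(G)$. By Theorem~\ref{thm:res} and~(F2), it is cocompact, compactly generated and without non-trivial discrete quotient. Note that $R^\circ=G^\circ$.

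The group $R$ has finitely many non-compact simple quotients: apply Theorem~\ref{thm:count} to those that factor through $R/R^\circ$, and Proposition~\ref{prop:dim} to the others. If there is at least one, then $R$ satisfies~(iii). If there is none, then $R/R^\circ$ is trivial by Theorem~\ref{thm:count}, and Proposition~\ref{prop:conn} provides a characteristic subgroup satisfying~(ii).

\medskip
\emph{At most one condition holds.} A subgroup as in (ii) or (iii) has no non-trivial discrete quotient, so it is contained in every open normal subgroup of $G$. Since it is cocompact, (i) fails.

Suppose finally that (ii) holds and that a subgroup $H$ satisfies~(iii). Then $G/G^\circ$ is profinite, so $H\leq\Res(G)=G^\circ$. The totally disconnected normal subgroup $H/H^\circ$ of $G^\circ/H^\circ$ is central, hence Abelian. Having no non-trivial discrete quotient, it is trivial by~(F1). Thus $H$ is connected.

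Let $S$ be a non-compact simple quotient of $H$. It is a connected Lie group by~(F4). It is not soluble by Lemma~\ref{lem:prime}, so its soluble radical is trivial and $S$ is semi-simple. On the other hand, $G$ is amenable by~(ii), and hence so are $H$ and $S$. This contradicts~(F6).
\end{proof}

\end{document}
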